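\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{dfx}[theorem]{Definition}
\newtheorem{rem}[theorem]{Remark}

\def\RR{\mathbb{R}}
\def\CC{\mathbb{C}}
\def\DD{\mathbb{D}}
\def\Circ{\mathbb{S}^1}
\def\AdS{\mathbb{A}\mathrm{d}\mathbb{S}}
\def\PSL{\mathrm{PSL}}
\def\Vol{\mathrm{Vol}}
\def\Im{\operatorname{Im}}
\def\tr{\operatorname{tr}}
\renewcommand{\d}{\mathrm{d}}

\title[Volume of AdS $3$-manifolds via timelike geodesics]{The volume of globally hyperbolic anti-de Sitter $3$-manifolds via timelike geodesics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{Anti-de Sitter 3-manifolds, volume, timelike geodesics, best approximation}
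\subjclass{53C50, 53C24, 41A50}

\begin{document}

\begin{abstract}
We give an elementary proof of the theorem of Mondello and Tholozan that Fuchsian manifolds are the only minimizers of the volume among maximal globally hyperbolic Cauchy-compact anti-de Sitter $3$-manifolds of a given genus $\geq 2$. The proof uses no differential equation, and it gives an exact formula for the excess volume.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

A Lorentzian $3$-manifold $M$ is \emph{anti-de Sitter} ($\AdS$) if its sectional curvature equals $-1$. We call it \emph{MGHC} (maximal globally hyperbolic Cauchy-compact) if it has a closed spacelike surface $\Sigma$ that every inextensible timelike curve crosses exactly once, and if it admits no proper extension in which $\Sigma$ keeps this property. Such a $\Sigma$ is a \emph{Cauchy surface}, and $M$ is \emph{Fuchsian} when $\Sigma$ can be chosen totally geodesic.

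Assume that $\chi(\Sigma)<0$. Mess \cite{Mess} showed that, once oriented, $M$ is the quotient of an explicit domain $\Omega$ in $\AdS^3=\PSL(2,\RR)$, determined by two hyperbolic surfaces $S_1$ and $S_2$ homeomorphic to $\Sigma$. Our aim is to deduce directly from this description the following theorem, which settled Question 4.2 of \cite{Questions}.

\begin{maintheorem}[Mondello--Tholozan \cite{MT}]\label{thm:main}
Every MGHC $\AdS$ $3$-manifold $M$ whose Cauchy surface $\Sigma$ has $\chi(\Sigma)<0$ satisfies
\[\Vol(M)\geq \pi^2|\chi(\Sigma)|~,\]
and equality characterizes the Fuchsian manifolds.
\end{maintheorem}

Earlier, Bonsante, Seppi and Tamburelli \cite{BST} had estimated the volume coarsely in terms of $S_1$ and $S_2$. The proof in \cite{MT} starts from the foliation of $M$ by constant mean curvature surfaces, a deep theorem of Barbot--B\'eguin--Zeghib \cite{BBZ} which itself builds on the work of Mess. It then uniformizes every leaf and applies the maximum principle to a combination of two elliptic equations. We need none of these steps. Besides Mess's description, our tools are plane hyperbolic geometry, winding numbers, and the change of variables formula for Lipschitz maps.

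The proof rests on two observations.
\begin{itemize}
\item A homeomorphism $f:S_1\to S_2$ in the correct homotopy class defines a family of closed timelike geodesics of $\AdS^3$. The signed volume swept out by this family, modulo $\pi_1(\Sigma)$, is always $\pi^2|\chi(\Sigma)|$.
\item Only an arc of each geodesic lies in $\Omega$. If $f$ is chosen to make these arcs as long as possible, then the Jacobian of the family is positive inside $\Omega$ and nonpositive outside. Discarding the outside part can therefore only increase the signed volume.
\end{itemize}
Writing $\pi-w$ for the length of the arcs, we will find that $0<w<\pi/2$ when $M$ is not Fuchsian, and that
\begin{equation}\label{eq:formula}
\Vol(M)=\pi^2|\chi(\Sigma)|+\frac14\int_{S_1}(\tan w-w)\,(1+\det \d f)\,\d A~.
\end{equation}

Several ingredients are borrowed. Gu\'eritaud--Kassel \cite{GK} and Danciger--Gu\'eritaud--Kassel \cite{DGK} use \emph{contracting} equivariant maps to fibre quotients of $\AdS^3$ by timelike geodesics, and the first observation is the computation by which Tholozan \cite{Tholozan} obtained the volume of closed $\AdS$ $3$-manifolds. Our construction of $f$ adapts three classical facts on best uniform approximation: Chebyshev's alternation theorem, strong uniqueness, and Lipschitz dependence on the data \cite[Chapter 3]{Cheney}. Other natural extensions of circle maps are due to Douady--Earle \cite{DE} and, by a different minimax problem, to Biswas \cite{Biswas}. M\"obius maps touching a circle homeomorphism at two points are familiar from Thurston's earthquake theorem (see \cite{DS}). What we add is the choice of $f$ and the resulting sign of the Jacobian.

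\subsection*{Structure of the paper}
Section \ref{sec:background} recalls Mess's theorem, computes the Jacobian of a family of timelike geodesics, and treats the Fuchsian case. In Section \ref{sec:proof} we construct $f$ and prove \eqref{eq:formula}, from which Theorem \ref{thm:main} follows.

\section{MGHC $\AdS$ $3$-manifolds and their timelike geodesics}\label{sec:background}

Passing to a finite cover multiplies both sides of the inequality by the degree. It does not affect being Fuchsian, which means that the limit curve of $M$ bounds a spacelike plane. We therefore assume that $M$ is space and time oriented.

\subsection{Mess's description}

Let $\DD\subset\CC$ be the unit disc with its metric of curvature $-1$ and area form $\d A$. We identify $\AdS^3$ with the group $G\cong\PSL(2,\RR)$ of orientation-preserving isometries of $\DD$, endowed with the bi-invariant metric given by $-\det$ on the Lie algebra. Equivalently, a tangent vector $\dot g$ at $g$ defines a Killing field $X=g^{-1}\dot g$ on $\DD$, and for any $x\in\DD$ its squared norm is
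\begin{equation}\label{eq:metric}
\tfrac14\big(|X(x)|^2-\omega^2\big)~,
\end{equation}
where $\omega$ is the angular velocity of $X$ at $x$. (At the point $i$ of the upper half-plane, the matrix $\left(\begin{smallmatrix}a&b\\c&-a\end{smallmatrix}\right)$ has $X(i)=b+c+2ai$ and $\omega=b-c$.)

\begin{theorem}[Mess \cite{Mess}; see also {\cite[Section 2.1]{BST}}]
There are discrete, faithful, cocompact representations $\rho_1,\rho_2:\pi_1(\Sigma)\to G$ and an orientation-preserving homeomorphism $\varphi$ of $\Circ=\partial\DD$, with $\varphi\circ\rho_1(\gamma)=\rho_2(\gamma)\circ\varphi$ for all $\gamma$, such that $M$ is the quotient of
\[\Omega=\{g\in G\mid g(\xi)\neq\varphi(\xi)\text{ for all }\xi\in\Circ\}\]
by the free and properly discontinuous action $g\mapsto\rho_2(\gamma)\,g\,\rho_1(\gamma)^{-1}$. The manifold $M$ is Fuchsian if and only if $\varphi\in G$.
\end{theorem}

This is the usual domain of dependence of the graph of $\varphi$, since the plane dual to $g$ is bounded by the graph of $g$. The surfaces $S_j=\rho_j(\pi_1(\Sigma))\backslash\DD$ both have area $2\pi|\chi(\Sigma)|$.

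\subsection{Families of timelike geodesics}

Put $m_x(z)=(z-x)/(1-\bar xz)$. The elements of $G$ that send $x$ to $y$ form a closed timelike geodesic, parametrized by
\[g_{x,y}^t=m_y^{-1}\circ(e^{it}m_x)~,\qquad t\in\RR/2\pi\mathbb Z~.\]
A locally Lipschitz map $f:\DD\to\DD$ thus defines a locally Lipschitz map
\[\Phi:\DD\times\RR\to G~,\qquad \Phi(x,t)=g^t_{x,f(x)}~.\]
Determinants of linear maps between tangent planes of $\DD$ will be taken in oriented orthonormal bases.

\begin{lemma}\label{lem:jacobian}
Suppose that $f$ is differentiable at $x$, and let $g=\Phi(x,t)$. The Jacobian of $\Phi$ at $(x,t)$, with respect to $\d A\,\d t$ and the volume of $G$, is the absolute value of
\[J(x,t):=\tfrac18\det(\d f_x-\d g_x)=\tfrac18(1+\det\d f_x)+p\cos t+q\sin t~,\]
where $p$ and $q$ depend only on $x$.
\end{lemma}

\begin{proof}
The Killing field $X=g^{-1}\partial_t\Phi$ has $X(x)=0$ and $\omega=1$. For $v\in T_x\DD$, differentiating the identity $\Phi(x,t)(x)=f(x)$ shows that $X=g^{-1}\partial_v\Phi$ satisfies $\d g_x(X(x))=\d f_x(v)-\d g_x(v)$. The first expression now follows from \eqref{eq:metric}. The second holds because $\d g_x$ is the rotation by $t$ in the frames given by $m_x$ and $m_{f(x)}$.
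\end{proof}

\subsection{The Fuchsian case}\label{ss:fuchsian}

If $\varphi\in G$, we may conjugate $\rho_2$ so that $\varphi$ is the identity. Then $\Omega$ is the set of nontrivial rotations. For $f=\mathrm{Id}$, the map $\Phi$ is a bijection from $\DD\times(0,2\pi)$ to $\Omega$, with $J=\frac14(1-\cos t)$. Hence $\Vol(M)=\frac\pi2\,\mathrm{Area}(S_1)=\pi^2|\chi(\Sigma)|$.

\section{The non-Fuchsian case}\label{sec:proof}

From now on $\varphi\notin G$. For each $x$ we will pick the point $y=f(x)$ whose geodesic $g^t_{x,y}$ spends the longest time in $\Omega$. At each end of the resulting arc, the M\"obius map $g^t_{x,y}$ touches $\varphi$ at two points, and this will force the Jacobian to vanish there.

For $\xi\in\Circ$ we have $m_x(\xi)=e^{i\alpha_x(\xi)}\xi$, where
\[\alpha_x(\xi)=2\arg(1-x\bar\xi)\in(-\pi,\pi)~.\]
Write $\varphi(\xi)=e^{iE(\xi)}\xi$ with $E:\Circ\to\RR$ continuous, and set
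\[E_{x,y}=E+\alpha_y\circ\varphi-\alpha_x~,\qquad W(x,y)=\max E_{x,y}-\min E_{x,y}~.\]
Then $g^t_{x,y}(\xi)=\varphi(\xi)$ exactly when $t\equiv E_{x,y}(\xi)$ modulo $2\pi$. In particular $W>0$, since $\varphi\notin G$. If $I$ is the positive arc from $\xi$ to $\xi'$ and $\angle_x$ denotes the visual angle from $x$, then
\begin{equation}\label{eq:visual}
E_{x,y}(\xi')-E_{x,y}(\xi)=\angle_y\,\varphi(I)-\angle_x\,I~.
\end{equation}
So $W<2\pi$, and the geodesic meets $\Omega$ along the arc
\begin{equation}\label{eq:arc}
\max E_{x,y}<t<\min E_{x,y}+2\pi~.
\end{equation}

\begin{dfx}
The pair $(x,y)$ is \emph{alternating} if there are four points $\xi_1,\xi_2,\xi_3,\xi_4\in\Circ$, in cyclic order, such that $E_{x,y}$ attains its maximum at $\xi_1,\xi_3$ and its minimum at $\xi_2,\xi_4$.
\end{dfx}

By \eqref{eq:visual}, this property and the number $W$ are unchanged when $(\varphi,x,y)$ is replaced by $(\varphi^{-1},y,x)$, or by $(h_2\varphi h_1^{-1},h_1x,h_2y)$ with $h_1,h_2\in G$. Moreover, for an alternating pair, \eqref{eq:visual} shows that the disjoint arcs $[\xi_1,\xi_2]$ and $[\xi_3,\xi_4]$ are both seen from $x$ under an angle greater than $W$. Hence
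\begin{equation}\label{eq:small}
0<W(x,y)<\pi\qquad\text{if $(x,y)$ is alternating.}
\end{equation}

\begin{lemma}\label{lem:existence}
For every $x$ there is a $y$ such that $(x,y)$ is alternating.
\end{lemma}

\begin{proof}
If $y$ tends to $\eta\in\Circ$, then \eqref{eq:visual}, applied to short arcs around $\varphi^{-1}(\eta)$, gives $W(x,y)\to2\pi$. So $W(x,\cdot)$ attains its minimum, and by invariance we may assume that it does so at $y=0$.

Let $K_+$ and $K_-$ be the images under $\varphi$ of the sets of maximum and minimum points of $E_{x,0}$. If $(x,0)$ is not alternating, then $K_-$ lies in one component of $\Circ\setminus K_+$, so a straight line separates these two compact sets. That is, there are $z\in\CC$ and $c\in\RR$ with $\Im(z\bar\eta)>c$ on $K_+$ and $\Im(z\bar\eta)<c$ on $K_-$. Now
\[E_{x,\varepsilon z}+2\varepsilon c=E_{x,0}-2\varepsilon\big(\Im(z\bar\varphi)-c\big)+O(\varepsilon^2)~.\]
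For small $\varepsilon>0$ this function has a smaller maximum and a larger minimum than $E_{x,0}$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:growth}
If $(x,y)$ is alternating, then
\[W(x,y')\geq W(x,y)+\kappa\,|m_y(y')|\qquad\text{for all }y'\in\DD~,\]
where $\kappa>0$ is a continuous function of the four points $\eta_j=m_y(\varphi(\xi_j))$.
\end{lemma}

\begin{proof}
For a function $u$ defined at these points, put
\[\delta(u)=\max\big(u(\eta_1),u(\eta_3)\big)-\min\big(u(\eta_2),u(\eta_4)\big)~.\]
The chords $[\eta_1,\eta_3]$ and $[\eta_2,\eta_4]$ cross transversally at a point $o$. Hence $\delta(u)>0$ for every nonconstant real affine function $u$ on $\CC$. Let $\kappa$ be the minimum of $\delta$ over those of slope $1$.

Replacing $\varphi$ by $m_y\circ\varphi$, we may assume that $y=0$. Then, for $z\in\DD$, we have $W(x,z)-W(x,0)\geq\delta(\alpha_z)$. Let $\beta=\arg(1-z\bar o)$. The affine function
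\[u(\eta)=\Im\big(e^{-i\beta}(1-z\bar\eta)\big)\]
has slope $|z|$ and vanishes at $o$. On $\Circ$ it equals $|1-z\bar\eta|\sin(\frac12\alpha_z(\eta)-\beta)$, with $|1-z\bar\eta|<2$ and $|\frac12\alpha_z-\beta|<\pi$. So $\alpha_z-2\beta$ has the same sign as $u$ and at least the same absolute value. Since $u$ vanishes on both chords at $o$, this gives $\delta(\alpha_z)\geq\delta(u)\geq\kappa|z|$.
\end{proof}

\begin{prop}\label{prop:f}
For every $x$ there is a unique $y=f(x)$ such that $(x,y)$ is alternating. The map $f$ is a locally Lipschitz, orientation-preserving homeomorphism of $\DD$. It satisfies $f\circ\rho_1(\gamma)=\rho_2(\gamma)\circ f$ and extends continuously to $\Circ$ by $\varphi$.
\end{prop}

\begin{proof}
By Lemmas \ref{lem:existence} and \ref{lem:growth}, $f(x)$ exists and is the unique minimizer of $W(x,\cdot)$. On a compact subset of $\DD$, the functions $W(\cdot,y)$ are $C$-Lipschitz with $C$ independent of $y$, because $\alpha_x$ is smooth in $x$. For $x,x'$ in this subset, with images $y,y'$, we get
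\begin{align*}
\tfrac\kappa2|y'-y|\leq\kappa|m_y(y')|&\leq W(x,y')-W(x,y)\\
&\leq W(x',y')-W(x',y)+2C|x'-x|\leq 2C|x'-x|~,
\end{align*}
where $\kappa$ is the constant attached to $(x,y)$. Thus $f$ is continuous. The nonconstant functions $E_{x,f(x)}$ then vary continuously, so their maximum points stay a definite distance from their minimum points while $x$ ranges over a compact set. There the four points $\eta_j$ stay apart and $\kappa$ is bounded below. So $f$ is locally Lipschitz.

The invariance properties of alternating pairs show that $f$ is equivariant, and that the same construction for $\varphi^{-1}$ gives its inverse. As both actions are cocompact, $f$ is a quasi-isometry, and it extends continuously by the equivariant boundary map $\varphi$. In particular it preserves the orientation.
\end{proof}

Let $\Phi$ and $J$ be associated with this map $f$. Denote by $t_+(x)$ and $t_-(x)$ the maximum and the minimum of $E_{x,f(x)}$, and write $t_\pm=t_0\pm w$. The function $w=W/2$ descends to $S_1$ and takes its values in $(0,\pi/2)$ by \eqref{eq:small}. The functions $f$ and $t_\pm$ are locally Lipschitz, so by Rademacher's theorem they are differentiable outside a null set $Z\subset\DD$. Note that $\det\d f\geq0$ outside $Z$. The next statement is the heart of the proof.

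\begin{prop}\label{prop:key}
For $x\notin Z$,
\[J(x,t)=\frac{1+\det\d f_x}{8}\left(1-\frac{\cos(t-t_0(x))}{\cos w(x)}\right)~.\]
In particular, $J(x,t)>0$ whenever $\Phi(x,t)\in\Omega$.
\end{prop}

\begin{proof}
Let $h(x')=\Phi(x',t_+(x'))$, and let $\xi$ be one of the two maximum points $\xi_1,\xi_3$ of $E_{x,f(x)}$. The point $h(x')(\xi)$ is obtained by rotating $\varphi(\xi)$ about $f(x')$ through the angle
\[t_+(x')-E_{x',f(x')}(\xi)~.\]
This angle is nonnegative and vanishes at $x'=x$, so its derivative at $x$ is zero. Hence so is the derivative of $x'\mapsto h(x')(\xi)$. Thus $h(x)^{-1}\d h_x$ takes its values in the Killing fields that vanish at both $\xi_1$ and $\xi_3$. These form a line, so $\d h_x$ is not injective, and $J(x,t_+(x))=0$. In the same way, $\xi_2$ and $\xi_4$ give $J(x,t_-(x))=0$.

By Lemma \ref{lem:jacobian}, $J(x,\cdot)$ is $\frac18(1+\det\d f_x)$ plus a linear combination of $\cos(t-t_0)$ and $\sin(t-t_0)$. The two zeros $t_0\pm w$ determine the coefficients. The last claim follows from \eqref{eq:arc}.
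\end{proof}

\begin{lemma}\label{lem:degree}
For almost every $g\in\Omega$, there is exactly one $x\in\DD$ with $g(x)=f(x)$.
\end{lemma}

\begin{proof}
The set $\Phi(Z\times\RR)$ is null; take $g\in\Omega$ outside it. The function $f-g:\overline\DD\to\CC$ is continuous. On $\Circ$, the functions $\varphi-sg$ with $0\leq s\leq1$ never vanish, so $f-g$ has winding number $1$ there. Each of its zeros $x$ lies outside $Z$ and satisfies $\det(\d f_x-\d g_x)>0$ by Proposition \ref{prop:key}. So each zero is isolated and has index $+1$, and there is exactly one.
\end{proof}

It remains to integrate.

\begin{proof}[Proof of Theorem \ref{thm:main}]
In view of Section \ref{ss:fuchsian}, we must prove the strict inequality when $\varphi\notin G$. Let $F\subset\DD$ be a Borel fundamental domain for $\rho_1$. By \eqref{eq:arc}, Lemma \ref{lem:degree} and the equivariance of $f$, the map induced by $\Phi$ on
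\[\{(x,t)\mid x\in F,\ w(x)<t-t_0(x)<2\pi-w(x)\}\]
covers almost every point of $M$ exactly once. The integral of the Jacobian of a locally Lipschitz map equals the volume of its image counted with multiplicity \cite[3.2.3]{Federer}. Therefore, by Proposition \ref{prop:key},
\begin{align*}
\Vol(M)&=\int_{S_1}\frac{1+\det\d f}{8}\int_w^{2\pi-w}\Big(1-\frac{\cos s}{\cos w}\Big)\,\d s\,\d A\\
&=\frac14\int_{S_1}(1+\det\d f)\,(\pi+\tan w-w)\,\d A~.
\end{align*}
Since $f$ induces an orientation-preserving Lipschitz homeomorphism from $S_1$ to $S_2$,
\[\int_{S_1}(1+\det\d f)\,\d A=\mathrm{Area}(S_1)+\mathrm{Area}(S_2)=4\pi|\chi(\Sigma)|~.\]
This proves \eqref{eq:formula}. As $\tan w>w$ on $(0,\pi/2)$, we conclude that $\Vol(M)>\pi^2|\chi(\Sigma)|$.
\end{proof}

\begin{rem}
A reader who prefers to take the foliation of \cite{BBZ} for granted can also shorten the argument of \cite{MT}, by dropping both uniformization and the maximum principle. On the leaf $\Sigma_\tau$ of mean curvature $\tau\in\RR$, let $\ell>0$ be the lapse, $B$ the shape operator, $K$ the Gauss curvature, and $c=1+\tau^2$. The standard variation formula for the mean curvature reads $\Delta\ell=(\tr B^2+2)\ell-2$, and Gauss's equation gives $\tr B^2+2=4c+2K$. Hence
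\[c^2\ell+K=\frac{(c\ell-1)^2}{\ell}+\frac{\Delta\ell}{2\ell}~.\]
Since $\int\Delta\ell/\ell=\int|\d\ell|^2/\ell^2\geq0$, the Gauss--Bonnet formula yields $\int_{\Sigma_\tau}\ell\geq2\pi|\chi(\Sigma)|/c^2$. Integrating in $\tau$ gives $\Vol(M)\geq\pi^2|\chi(\Sigma)|$. Equality forces $\ell=1/c$ and $K=-c$, so that $B=0$ on $\Sigma_0$.
\end{rem}

\end{document}
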